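\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\newcommand{\sEnd}{\mathscr{E}nd}
\newcommand{\sO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\sod}[1]{\langle #1\rangle}

\title[Desingularization of Schubert varieties]{Non-commutative desingularization of Schubert varieties for $GL_n$}
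\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Borel-equivariant coherent sheaf of algebras on the flag variety of $GL_n(\mathbb C)$ is a corner of a coherent sheaf of algebras of finite global dimension with the same support. For the structure sheaf of an arbitrary Schubert variety, the larger algebra is a matrix algebra over the open cell. We also give a method for producing such algebras from a desingularization on which no tilting bundle is known.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Auslander \cite{A} says that every finite dimensional algebra is a \emph{corner} $e\Lambda e$ of a finite dimensional algebra $\Lambda$ of finite global dimension. Non-commutative desingularization asks for the same thing in positive dimension. Given a singular domain $R$, one looks for an algebra $\Lambda$ of finite global dimension which is finite over its center and is generically a matrix algebra over $R$. Such an algebra need not exist. For example, the cone over a plane cubic is not a corner of one, because the Grothendieck group of its completion is not finitely generated (compare \cite{DITV}).

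Buchweitz, Leuschke and Van den Bergh \cite{BLV} constructed such algebras for generic determinantal varieties. Weyman and Zhao \cite{WZ} treated symmetric and skew-symmetric matrices, and proposed to study other orbit closures for actions with finitely many orbits. Both papers find a tilting bundle on a commutative desingularization. The same is true of the constructions of Bezrukavnikov and Mirkovi\'c \cite{BM} for the nilpotent cone, and of Dumanski and Krylov \cite{DK} for spherical Schubert varieties in the affine Grassmannian of $GL_n$. The other general source of examples is the theorem of \v Spenko and Van den Bergh \cite{SVdB} on quotients of smooth affine varieties by reductive groups.

Generic determinantal varieties are among the simplest singularities of Schubert varieties. For a general Schubert variety we know neither a desingularization with a tilting bundle nor a presentation as a reductive quotient. In this paper we treat all Schubert varieties in type $A$, together with their unions and equivariant thickenings.

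\begin{thm}\label{main}
Let $G=GL_n(\mathbb C)$, let $B$ be a Borel subgroup, and let $\mathscr A$ be a $B$-equivariant coherent sheaf of $\sO_{G/B}$-algebras. There are a $B$-equivariant coherent sheaf of $\sO_{G/B}$-algebras $\Lambda$ and an invariant idempotent $e$ such that
\begin{enumerate}
\item $e\Lambda e\cong\mathscr A$, and $\Lambda$ and $\mathscr A$ have the same support;
\item $\Lambda(U)$ has finite global dimension for every affine open set $U$.
\end{enumerate}
If $\mathscr A$ is the structure sheaf of a Schubert variety $X_w$, one can arrange that, away from the boundary of $X_w$, the algebra $\Lambda$ is the sheaf of endomorphisms of a vector bundle on the Schubert cell.
\end{thm}

\begin{cor}\label{affine}
Let $R$ be the coordinate ring of a Kazhdan--Lusztig variety of type $A$, for instance of a matrix Schubert variety. Then $R=e\Lambda e$ for an algebra $\Lambda$ of finite global dimension which is finite over a polynomial ring and is generically a matrix algebra over $R$. In particular, there are a finitely generated $R$-module $M$ and an integer $d$ such that every finitely generated $R$-module has a resolution of length at most $d$ by direct summands of finite sums of copies of $M$.
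\end{cor}

In one respect Theorem~\ref{main} gives less than the usual definitions ask for. The algebra $\Lambda$ is supported on $X_w$, but along the boundary the ideal of $X_w$ is only known to act nilpotently. Thus $\Lambda$ is a weak desingularization in the sense of \cite{WZ} of $X_w$ with some embedded components added. We do not prove that $\Lambda$ can be taken to be the endomorphism algebra of a reflexive sheaf.

The proof has two parts. First we realize a Bott--Samelson variety $Y$ inside a torus fixed locus of the Grothendieck resolution of a much larger Lie algebra. The tilting bundle of \cite{BM} then makes $\Perf Y$ a retract of the category of perfect complexes over a coherent algebra. That algebra need not have finite global dimension.

The second part removes the unwanted complement. For a thickening $\cA$ of the boundary of $Y$, we embed $\cA$ in a regular category $\cC$ and form $\cC/\cA$. We show that the problem for $\cA$ reduces to the same problem for $\cC/\cA$ (Lemma~\ref{exchange}). Each repetition pushes the nilpotent structure into lower cohomological degree (Proposition~\ref{decay}). After finitely many steps it is too low to contribute to positive $\mathrm{Ext}$ groups.

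We use the gluing of Kuznetsov and Lunts \cite{KL} and a construction of Land and Tamme \cite{LT}. The treatment of retracts was suggested by Efimov's work on Wall's finiteness obstruction \cite{E}. Resolutions of a category by categories with silting generators appear, without our finiteness requirements, in \cite{LS}.

\subsection*{Conventions}
We work over $\mathbb C$. Put $S=\mathbb C[G]$ and $H=B\times B$. We identify $B$-equivariant sheaves on $G/B$ with $H$-equivariant $S$-modules. All sheaves, algebras and maps are equivariant. Tensor products and fiber products of algebras are derived.

\section{Silting objects and gluing}

\subsection{General notions}
Let $W$ be $G$ or a smooth $H$-variety projective over $G$. A complex on $W$ is \emph{almost finite} if it is bounded above with coherent cohomology, and \emph{finite} if it is also bounded below. It is \emph{connective} if it lies in $D^{\le0}$, and \emph{discrete} if it lies in degree $0$.

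A \emph{$W$-category} is the dg category $\Perf A$ of perfect equivariant modules over an almost finite dg $\sO_W$-algebra $A$. Functors, modules and thick subcategories are compatible with tensoring by equivariant vector bundles, and ``generate'' is meant in this sense. Morphisms form complexes of sheaves $\hom(x,y)$ on $W$, and $\en(x)=\hom(x,x)$. The category is \emph{finite} if these complexes are finite. By pushing forward, every $W$-category is a $G$-category. Unless we say otherwise, $W=G$.

An object $P$ is \emph{presilting} if $\en(P)$ is connective, and \emph{silting} if it also generates. A category is \emph{connective} if it has a silting object. When $W\ne G$ we add the word \emph{locally}.

We write $\sod{\cA,\cB}$ for a semiorthogonal decomposition with $\hom(\cB,\cA)=0$. It is the \emph{gluing} of its components along the bimodule $\hom(\cA,\cB)$, which may be any almost finite bimodule. Quotients are idempotent completed. For a thick subcategory $\cA\subset\cT$ there is a triangle
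\begin{equation}\label{quot}
\hom(\cA,y)\otimes_{\cA}\hom(x,\cA)\to\hom_{\cT}(x,y)\to\hom_{\cT/\cA}(x,y).
\end{equation}
A finite category is \emph{regular} if all its finite left and right modules are perfect. We use the following standard facts.

\begin{enumerate}
\item[(F1)] A gluing of connective categories is connective. If $P$ and $Q$ are silting in the two components, then $P\oplus Q[m]$ is silting for $m\gg0$.
\item[(F2)] Over a semiorthogonal component of a connective category, tensor products of almost finite modules are almost finite, since they can be computed over the whole category. This ensures that all quotients and induced bimodules below are almost finite.
\item[(F3)] $\Perf W$ is regular. Components of regular categories are regular, and so are finite gluings of regular categories. A functor from a regular category to a finite category has both adjoints.
\item[(F4)] Let $I$ be an ideal. A finite connective algebra with $I$-torsion cohomology receives a homomorphism from $\sO_W/I^m$ for $m\gg0$. If $M$ is a finite connective module over a finite connective algebra and $H^{<0}M$ is $I$-torsion, then $I^mH^0M\to H^0M$ lifts to $M$ for $m\gg0$. Both statements follow from the Artin--Rees lemma, applied along the Postnikov tower.
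\item[(F5)] Let $A\to A_1$ be a square-zero extension with fiber $M[j]$, where $M$ is a bimodule over a quotient $A_2$ of $H^0A_1$. Then $A=A_1\times_{A_2\oplus M[j+1]}A_2$. Postnikov towers consist of square-zero extensions \cite[\S7.4.1]{L}.
\end{enumerate}

\begin{definition}
An inclusion $\cA\subset\cT$ is \emph{good} if the image of some object of $\cT$ is silting in $\cT/\cA$. An \emph{envelope} of a finite connective category is a good inclusion into a regular category.
\end{definition}

The next lemma is a form of silting reduction \cite{IY}.

\begin{lemma}\label{complete}
If $\cA\subset\cT$ is good, every silting object $P$ of $\cA$ is a summand of a silting object of $\cT$. A composition of good inclusions is good.
\end{lemma}

\begin{proof}
Let $x$ become silting in $\cT/\cA$. If $\hom(P,x)$ has top degree $m>0$, replace $x$ by the cone of a map $V\otimes P[-m]\to x$ which is surjective on that cohomology, where $V$ is a vector bundle. Repeating this makes $\hom(P,x)$ connective. Next take fibers of maps $x\to V\otimes P[m]$ with $m>0$ to make $\hom(x,P)$ connective. This preserves the first property. Now $\en(x)$ is connective by \eqref{quot}, so $P\oplus x$ is silting. For the last assertion, apply this construction in the quotient by the smallest category.
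\end{proof}

\begin{lemma}\label{perturb}
Let $\cT$ be connective with a generator $x$. There is an integer $m$ with the following property. If $A'$ is an algebra with a homomorphism to or from $\en(x)$ whose fiber lies in $D^{\le-m}$, then $\Perf A'$ is connective.
\end{lemma}

\begin{proof}
A silting object $T$ is obtained from $x$ by finitely many shifts, twists, cones and summands, and conversely. Equivariant cohomology has finite cohomological dimension. So, for large $m$, extension of scalars is bijective on the finitely many morphism groups used in these two constructions. They therefore transfer to $\Perf A'$ and give a generator $T'$. The complexes $\en(T')$ and $\en(T)$ have the same cohomology in positive degrees.
\end{proof}

We apply this to a connective category $\sod{\cA,\cB}$ in two ways. First, the gluing bimodule can be made finite: regard it as a bimodule over the whole category through the two projections, truncate it, and restrict. Second, a component $\Perf A$ with $A$ connective or locally connective can be replaced by $\Perf\tau_{\ge-m}A$ for $m\gg0$, with the induced gluing bimodule.

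\subsection{Three constructions}

\begin{lemma}\label{retract}
Suppose that $i\colon\cA\to\cB$ has a left adjoint and a left inverse $r$. Then $\cA$ is the first component of a gluing of two copies of $\cB$. This gluing is finite if $\cB$ is finite.
\end{lemma}

\begin{proof}
Glue along
\[
M(a,b)=\hom(a,b)\times_{\hom(ra,rb)}\hom(a,irb).
\]
The element $(\mathrm{id},\mathrm{id})\in M(ix,ix)$ is a natural map from the first copy of $ix$ to the second. Let $jx$ be its fiber. Then $\hom(jx,jy)$ is the fiber of
\[
\hom(ix,iy)^{\oplus2}\to M(ix,iy),\qquad (f,g)\mapsto(f-g,\ f-irg).
\]
Write $\hom(ix,iy)=\hom(x,y)\oplus K$, where $K$ is the fiber of $r$. The map is invertible on $K^{\oplus2}$ and is the difference map on $\hom(x,y)^{\oplus2}$. Hence $j$ is fully faithful.

For $a$ in the first copy, $\hom(a,jx)[1]$ is the fiber of $\hom(a,ix)\to\hom(ra,x)$. For $b$ in the second copy, $\hom(b,jx)[1]=\hom(b,ix)$. Both are corepresentable in $x$, so $j$ has a left adjoint.
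\end{proof}

\begin{lemma}[Land--Tamme \cite{LT}]\label{LT}
Let $A=A_1\times_{A_0}A_2$, with all four algebras connective. Glue $\Perf A_1$ to $\Perf A_2$ along $A_0$. There is a good inclusion $\Perf A\subset\sod{\Perf A_1,\Perf A_2}$ with quotient $\Perf\Omega$, where the algebra $\Omega$ has underlying complex $A_1\otimes_AA_2$.
\end{lemma}

\begin{proof}
Let $P_i$ be the two generators and $P=\fib(P_1\to P_2)$. Then $\en(P)=A$, $\hom(P,P_1)=A_1$ and $\hom(P_1,P)=\fib(A\to A_2)$. Apply \eqref{quot} to $P_1$, which generates the quotient.
\end{proof}

\begin{lemma}\label{glue}
Let $\cA_i\subset\cC_i$, $i=1,2$, be good inclusions of finite connective categories. Every finite gluing $\sod{\cA_1,\cA_2}$ has a good inclusion into a finite gluing $\sod{\cC_1,\cC_2}$, with quotient $\sod{\cC_1/\cA_1,\cC_2/\cA_2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{complete}, $\cA_i$ is given by a corner of a connective algebra defining $\cC_i$. Induce the gluing bimodule and truncate it in a low degree. Restriction to a corner is $t$-exact, so the result is a finite extension of the original bimodule. The inclusion is good by (F1).
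\end{proof}

\section{Regular envelopes}

The orbits of $H$ on $G$ are the double cosets $BwB$, and their stabilizers are connected and solvable. For an orbit closure $X$, let $\partial X$ be the complement of the open orbit. Call $X$ \emph{resolved} if it supports a discrete regular algebra $\Lambda_X$ which, outside $\partial X$, is the endomorphism algebra of a nonzero vector bundle on the open orbit.

In this section and the next, $Z$ is a closed union of orbits in which every orbit closure is resolved. A \emph{$Z$-category} is a $G$-category whose morphism complexes are supported on $Z$.

\begin{prop}\label{envelope}
Every finite connective $Z$-category $\Perf A$ has an envelope supported on $Z$. If $A$ is discrete and semiprime, the envelope can be chosen equal to $\Perf A$ over the maximal orbits in the support of $A$.
\end{prop}

\begin{proof}
We use induction on $Z$. Let $\bar A$ be $H^0A$ modulo its nilradical. Then $A$ is obtained from $\bar A$ by finitely many square-zero extensions by shifted $\bar A$-bimodules. By (F5) and Lemmas~\ref{LT} and~\ref{glue}, we may assume $A=\bar A$. The same lemmas, applied to $A=A/I\times_{A/(I+I')}A/I'$ with $I\cap I'=0$, separate the minimal primes. This changes nothing over the maximal orbits. So assume that $A$ is prime, with support $X$.

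Over the open orbit, $A$ is a homogeneous bundle of simple algebras. Projective representations of a connected solvable group lift to linear ones, so there $A=\sEnd(V')$. Write $\Lambda_X=\sEnd(V)$ on the same orbit.

For $m\gg0$, the ideal $I_{\partial X}^m\Lambda_X$ is torsion free on $X$. Choose coherent bimodule lattices $N$ and $N'$ in $\mathscr Hom(V',V)$ and $\mathscr Hom(V,V')$. After shrinking $N'$, their products lie in $A$ and in $I_{\partial X}^m\Lambda_X$. We obtain a discrete algebra
\[
A^+=\begin{pmatrix}A&N'\\N&\Lambda_X\end{pmatrix}.
\]
As $\Lambda_X$ is regular, $\Perf A^+$ is a gluing of $\Perf\Lambda_X$ and of the quotient by it. This quotient is finite, connective and supported on $\partial X$. Induction and Lemma~\ref{glue} give an envelope of $\Perf A^+$, and hence of $\Perf A$.
\end{proof}

We next remove negative cohomology.

\begin{prop}\label{discrete}
\begin{enumerate}
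\item For every $N$ there are a discrete regular algebra $\Theta$ supported on $Z$, an idempotent $f\in\Theta$, and a homomorphism $f\Theta f\to S/I_Z^N$.
\item Let $\cT$ be regular with a silting object $T=P_0\oplus P_1\oplus\dots\oplus P_s$. Assume that $\hom(T,P_0)$ is discrete and that $\en(T)$ is discrete outside $Z$. Then there is a regular category $\sod{\cT,\cH}$, with $\cH$ supported on $Z$, which has a silting object $P_0\oplus P_1'\oplus\dots\oplus P_s'\oplus Q$ with discrete endomorphism algebra. The projection of $P_i'$ to $\cT$ is $P_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both parts by induction on $Z$. Let $Z'$ be the complement of the maximal orbits in $Z$, and let $I=I_Z$.

(1) Consider the Auslander algebra with entries $I^{\max(j-i,0)}/I^j$, $1\le i,j\le N$. It has $S/I^N$ as a corner, and its perfect category is a gluing of $N$ copies of $\Perf S/I$ (see \cite[\S5]{KL}). By Proposition~\ref{envelope} and Lemma~\ref{glue}, it has an envelope which coincides with it outside $Z'$. Complete its generator to a silting object $T$. Outside $Z'$ the new summand is locally a summand of a sum of copies of the old one, so $\en(T)$ is discrete there. Apply (2) for $Z'$, with $P_0=0$ and $\en(P_1)=S/I^N$.

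(2) Suppose that $\en(T)$ lies in degrees $[-d,0]$ with $d\ge1$. It suffices to lower $d$ while preserving the hypotheses.

For $i\ge1$, (F4) gives a map from a discrete module $J_i$ to $\hom(T,P_i)$ whose cone is supported on $Z$. By regularity this cone is $\hom(T,Q_i)$ for an object $Q_i$. It lies in degrees $[-d,0]$. By (F4) and (1), there are $\Theta_i$ and $f_i$ such that $f_i\Theta_if_i$ acts on $Q_i$.

Put $\Theta=\prod\Theta_i$ and $P=\bigoplus_{i\ge1}P_i$. Let $\theta$ be the free $\Theta$-module and $f$ the projective module given by the $f_i$. Glue $\cT$ to $\Perf\Theta$ along
\[
\hom(T,\theta)=\tau_{\ge-d}\Big(\hom\big(T,\textstyle\bigoplus Q_i\big)\otimes_{\en(f)}\hom(f,\theta)\Big).
\]
The maps $P_i\to Q_i$ define $P\to f$. Let $P'=\bigoplus P_i'$ be its fiber, and put $T_1=P_0\oplus P'$. Then $\hom(T,P')=\bigoplus J_i$ and $\hom(f,P')=\en(f)[-1]$. It follows that $\en(T_1)$ is discrete.

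For $x=\theta[-1]$, the complexes $\en(x)$ and $\hom(x,T_1)$ are discrete, and $\hom(T_1,x)$ lies in degrees $[1-d,1]$. Let $T_2$ be the cone of a map $V\otimes T_1[-1]\to x$ which is surjective on $H^1\hom(T_1,x)$. Then $\hom(T_2,T_1)$ and $\hom(x,T_2)$ are discrete, and $\hom(T_1,T_2)$ lies in degrees $[1-d,0]$. So $T_1\oplus T_2$ is silting, with endomorphisms in degrees $[1-d,0]$, and it satisfies the hypotheses.
\end{proof}

\section{Stably connective categories}

\begin{definition}
A category $\cA$ is \emph{stably connective} if some gluing $\sod{\cA,\cH}$ with a regular $Z$-category $\cH$ is connective. A regular $Z$-category is \emph{auxiliary} if it is a retract of a connective category.
\end{definition}

By Lemma~\ref{perturb}, the gluing bimodule in this definition may be taken finite. The category $\cH$ is automatically auxiliary. A finite gluing of auxiliary categories is auxiliary, as one sees by pulling back the bimodule along the two retractions.

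\begin{lemma}\label{aux}
An auxiliary category is a component, on either side, of a regular connective $Z$-category. In particular it is stably connective.
\end{lemma}

\begin{proof}
Let $r\colon\Perf A\to\cH$ be a retraction with $A$ connective. It factors through $\Perf\tau_{\le0}\en(rA)$. So we may assume that $A$ is finite and supported on $Z$. By Lemma~\ref{retract}, $\cH$ embeds in a finite connective $Z$-category, and hence in an envelope of it. It is admissible there by (F3).
\end{proof}

\begin{lemma}\label{closure}
\begin{enumerate}
\item Let $\cA_1\subset\cA$. If $\cA_1$ is stably connective and $\cA_2=\cA/\cA_1$ is a stably connective $Z$-category, then $\cA$ is stably connective.
\item If $\sod{\cA,\cB}$ and the $Z$-category $\cB$ are stably connective, so is $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (2) when $\sod{\cA,\cB}$ and $\cB$ are connective. By Lemma~\ref{perturb} we may assume that $\cB$ is finite. Let $\cC$ be an envelope of $\cB$, and induce the gluing bimodule. The inclusion $\sod{\cA,\cB}\subset\sod{\cA,\cC}$ is good, so the larger category is connective.

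(1) Choose connective categories $\sod{\cA_1,\cH_1}$ and $\cU=\sod{\cA_2,\cH_2}$. Glue $\cH_1$ to $\cA$ by induction and $\cH_2$ by pullback. The quotient of the result by $\sod{\cA_1,\cH_1}$ is $\cU$.

A silting object $T$ of $\cU$ may fail to lift, because of the idempotent completion. To repair this, glue on a second copy $\cU'$ of $\cU$ along the pullback of $\hom_{\cU}$. The quotient becomes $\sod{\cU,\cU'}$. For large odd $m$, the object $\fib(T\to T')\oplus T[m]$ is silting in it and has class $-[T']$ in $K_0$. Since $T'$ lifts, so does this object, by Thomason's theorem on dense subcategories \cite{T}. Thus $\sod{\cA,\cH_1,\cH_2,\cU'}$ is connective. The case already proved replaces $\cU'$ by a regular category.

(2) Using (1), absorb into $\cB$ the regular category which makes $\sod{\cA,\cB}$ connective. So assume that $\sod{\cA,\cB}$ is connective. Choose connective categories $\sod{\cB,\cH}$ and $\sod{\cH',\cH}$ with $\cH$ and $\cH'$ regular $Z$-categories. Consider the category with components $\cA,\cH',\cB,\cH$ and only these three nonzero gluing bimodules. It is a gluing of $\sod{\cA,\cB}$ and $\sod{\cH',\cH}$, so it is connective. It also equals $\sod{\cA\oplus\cH',\sod{\cB,\cH}}$, and the first case applies.
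\end{proof}

\section{Bott--Samelson varieties}

For a word $(i_1,\dots,i_\ell)$ in the simple reflections, let
\[
\pi\colon Y=P_{i_1}\times^B\dots\times^BP_{i_\ell}\to G
\]
be the multiplication map, where the $P_i$ are the minimal parabolic subgroups. Let $X$ be its image. In this section the word need not be reduced.

\begin{prop}\label{section}
$\Perf Y$ is the first component of a finite connective category supported on $X$.
\end{prop}

\begin{proof}
We use a quiver of the kind introduced by Zelevinsky \cite{Z}. Take vector spaces $V_t,\dots,V_0$ of dimensions
\[
1,2,\dots,n-1,\underbrace{n,\dots,n}_{\ell+1},n-1,\dots,2,1.
\]
Put $L=\prod GL(V_j)$, $\g=\mathfrak{gl}(\bigoplus V_j)$ and $\g_1=\bigoplus\mathrm{Hom}(V_j,V_{j-1})$. To the arrow $V_j\to V_{j-1}$ attach a nondecreasing function $h_j$ as follows. If the dimension increases, $h_j(k)=k$. If it decreases, $h_j(k)=k-1$. On the middle arrow corresponding to the letter $i$, put $h_j(i)=i+1$ and $h_j(k)=k$ for $k\ne i$.

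Let $F$ be the variety of all $x\in\g_1$ together with complete flags $F^j$ in the $V_j$ such that $x(F^j_k)\subset F^{j-1}_{h_j(k)}$. Consider the open set $\g_1^\circ$ where all arrows have maximal rank. There the two arms determine the flags in the first and last $n$-dimensional spaces, and consecutive middle flags agree except in the prescribed position. Hence
\[
[\g_1^\circ/L]=[G/H],\qquad [F|_{\g_1^\circ}/L]=[Y/H].
\]

Order the pairs $(j,k)$ totally, so that $(j,k)<(j,k+1)$, and so that $(j-1,k')<(j,k)$ exactly when $k'\le h_j(k)$. Such an order is obtained by inserting one $j$ at a time. Then $F$ is the variety of graded complete flags of this type in $\bigoplus V_j$, together with an element $x\in\g_1$ preserving the flag. So $F$ is a component of the fixed locus of $\Gm$ on the Grothendieck resolution $\widetilde\g$. Here $\Gm$ acts by the grading cocharacter combined with a dilation, so that its fixed locus in $\g$ is $\g_1$. We view $\widetilde\g$ as a scheme over $\g_1$ through the invariant projection.

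Let $F^+$ be the attracting set of $F$. It is smooth and locally closed, and has a limit map $F^+\to F$ \cite{BB}. The closure of the graph of this map is proper over $\widetilde\g$. Its structure sheaf is the kernel of a $\g_1$-linear functor
\[
\iota\colon\Perf^L(F)\to\Perf^{L\times\Gm}(\widetilde\g).
\]
Let $r$ be derived restriction to $F$ followed by $\Gm$-invariants. Before taking invariants, the kernel of $r\iota$ has as cohomology sheaves the exterior powers of the conormal bundle of $F^+$, placed on the diagonal. The weights of this bundle along $F$ are nonzero and have the same sign. Therefore $r\iota\cong\mathrm{id}$.

By Bezrukavnikov and Mirkovi\'c \cite{BM}, $\widetilde\g$ has a tilting bundle $\cE$ which is equivariant for the group and for dilations. (Their statement for the special linear group extends to the general linear group by decomposing $\cE$ according to central characters.) The image of $\iota$ lies in the subcategory generated by a finite sum $\cE'$ of twists of $\cE$ by characters of $\Gm$.

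The derived endomorphism algebra of $\cE'$ is discrete, so it acts on $r\cE'$ through $A=H^0\en(r\cE')$. Thus $\Perf^L(F)$ is a retract of $\Perf A$. The algebra $A$ is finite over $\g_1$, since $F\to\g_1$ is projective. Restrict to $\g_1^\circ$ and apply Lemma~\ref{retract}.
\end{proof}

\begin{lemma}\label{flat}
There are a finite category $\cT$ supported on $X$, a silting object $T$ of $\cT$, and a quotient functor $q\colon\cT\to\Perf Y$ such that $qT$ is a vector bundle.
\end{lemma}

\begin{proof}
Start with the category of Proposition~\ref{section} and its projection $q$. Shift $T$ so that $(qT)^*$ is a bounded complex of vector bundles in degrees $\ge0$. Suppose that its top cohomology sheaf is in degree $m>0$.

Choose a sufficiently ample line bundle $\mathcal L$. Glue $\cT$ to $\Perf\sO_X$, with generator $g$, along $\hom(x,g)=\hom(qx,\mathcal L)$. Extend $q$ by $q(g)=\mathcal L$. This is again a quotient functor, since it first kills the old kernel and then kills $\fib(\mathcal L\to g)$.

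Complete $g$ to a silting object $g\oplus T'$ as in Lemma~\ref{complete}, starting from $T$. Then $(qT')^*$ is obtained from $(qT)^*$ by attaching vector bundles in degrees $m-1,\dots,0$. By Serre vanishing and global generation, the first of them kills the cohomology in degree $m$. So $m$ decreases. When it reaches $0$, we have a vector bundle.
\end{proof}

\section{Thickenings of the boundary}

From now on the word is reduced and $Z=\partial X$. We assume that all orbit closures in $Z$ are resolved. The map $\pi$ is an isomorphism over the open orbit, and $\pi^{-1}(Z)$ is a simple normal crossing divisor \cite[Chapter~2]{BK}. By a \emph{stratum} we mean an intersection of one or more of its components. A stratum $D$ is the Bott--Samelson variety of a proper subword. So $\Perf D$ is auxiliary, by Proposition~\ref{section}.

\subsection{Levels}

\begin{definition}
Let $A$ be a locally connective $\sO_Y$-algebra with $H^0A=\sO_E$. Assume that $E$ is a stratum, or an effective divisor in $Y$ or in a stratum whose components are strata. We say that $A$ is \emph{elementary of level $k$} in the following cases:
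\begin{enumerate}
\item $k\le0$, and either $E$ is a stratum or $\dim E\le-k$;
\item $k\ge1$, $E$ is a stratum, and $H^{-i}A=0$ for $0<i<k$.
\end{enumerate}
A $Y$-category has \emph{level $k$} if it is generated by objects $x_1,\dots,x_s$ such that the endomorphism algebra of each $x_i$ modulo the preceding ones is elementary of level $k$. For a quotient $\cC/\cA$, we require the $x_i$ to come from $\cC$.
\end{definition}

By Lemma~\ref{complete}, we may assume that $\bigoplus x_i$ is locally silting. By \eqref{quot}, the level is then unaffected by changing its endomorphism algebra in sufficiently low degrees, for instance by truncation.

\begin{prop}\label{decay}
A finite $Y$-category $\cA$ of level $k$ has an envelope $\cC$ over $Y$ which is an iterated gluing of categories $\Perf D$ for strata $D$, and for which $\cC/\cA$ has level $k+1$.
\end{prop}

\begin{proof}
Suppose first that $\cA=\Perf A$ with $A$ elementary. If $A=\sO_D$ for a stratum $D$, there is nothing to do. Otherwise we write $A=A_1\times_{A_0}\sO_D$ with $A_1$ smaller, and show that the algebra $\Omega$ of Lemma~\ref{LT} has level $k+1$. Induction and Lemma~\ref{glue} then give the result.

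If $A$ is not discrete, filter its lowest cohomology sheaf $H^{-j}A$ by modules over components $D$ of $E$, and remove one step $M$ using (F5). Then
\[
\Omega=\cone\big(M[j]\otimes_A\sO_D\to\sO_D\big)
\]
has level $j+1\ge k+1$.

If $A=\sO_E$, write $E=E'+D$ with $D$ a component. When $D\subset E'$, the map $\sO_E\to\sO_{E'}$ is a square-zero extension by an $\sO_D$-module, and $\Omega$ has level $1$. Otherwise $\sO_E=\sO_{E'}\times_{\sO_{E'\cap D}}\sO_D$. Then $H^0\Omega=\sO_{E'\cap D}$, and the dimension of the support has dropped.

In general, use induction on $s$. Let $\cA_1$ be generated by $x_1$, and let $\cC_1$ be the envelope just constructed for it. Glue $\cA$ to $\cC_1$ along the tensor product over $\cA_1$, and kill the cone of the canonical map between the two copies of $x_1$. By \eqref{quot}, the result contains both $\cA$ and $\cC_1$, and morphisms between them in either direction are tensor products over $\cA_1$. So the sum of their locally silting objects is locally silting. The quotients by $\cA$ and by $\cC_1$ are $\cC_1/\cA_1$ and $\cA/\cA_1$.

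Truncate the endomorphism algebra in a low degree. We get a finite category $\cA^+$ containing $\cA$ and $\cC_1$. The quotient $\cA^+/\cA$ has level $k+1$, and $\cA^+/\cC_1$ has level $k$ with $s-1$ generators. Since $\cC_1$ is regular, $\cA^+$ is a finite gluing of $\cC_1$ and $\cA^+/\cC_1$. Apply induction and Lemma~\ref{glue}.
\end{proof}

\subsection{Passing to the quotient}

\begin{lemma}\label{exchange}
Let $\cA\subset\cC$ be as in Proposition~\ref{decay}, and put $\Gamma=\cC/\cA$. Suppose that $\cT=\sod{\cA,\cB}$ is a finite connective $Z$-category. Then there is a connective category $\sod{\Gamma\oplus\cA,\cH}$ in which $\cH$ is a regular $Z$-category and $\sod{\cA,\cH}$ is finite.
\end{lemma}

\begin{proof}
Let $p\colon\cT\to\cA$ be the projection, and let $\Theta$ be an envelope of $\cT$. We first construct a finite bimodule $N$ between $\Theta$ and $\cC$ with
\begin{equation}\label{N}
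N(\theta,a)=\hom_\Theta(\theta,a)\quad(a\in\cA),\qquad
N(t,c)=\hom_{\cC}(pt,c)\quad(t\in\cT).
\end{equation}
The two prescriptions agree on $\cT\times\cA$. Induce both of them and their common restriction to $\Theta\times\cC$, and take the pushout. It satisfies \eqref{N}. It is an almost finite sheaf of modules over a locally connective algebra on $Y$, and both conditions in \eqref{N} concern restrictions to corners. Hence a truncation in a low degree is finite and still satisfies \eqref{N}.

Let $\cG=\sod{\Theta,\cC}$ be the gluing along $N$. For $a\in\cA$, let $a^\sharp$ be the fiber of the canonical map between its two copies. By \eqref{N},
\[
\hom(\Theta,\cA^\sharp)=0,\qquad\hom(\cA^\sharp,\cC)=0,\qquad\hom(\cB,\cC)=0.
\]
Since $\Theta$ is regular, $\cG=\sod{\Theta^\perp,\Theta}$ with $\Theta^\perp\cong\cC$. This equivalence identifies $\cA^\sharp$ with $\cA$. Therefore
\[
\cG/\cA^\sharp=\sod{\Gamma,\Theta}.
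\]

Let $\cG'$ be the further quotient by $\cB\subset\Theta$. The last two vanishings show that $\cC$ embeds in $\cG'$ and that the left adjoint of $\cC\subset\cG$ descends to $\cG'$. Moreover $\cG'/\cC=\Theta/\cT$, so $\cC\subset\cG'$ is good.

Since $\cC$ is auxiliary, there is a regular connective $Z$-category $\sod{\cC,\cH'}$. Glue $\cH'$ to $\cG'$ and to $\cG/\cA^\sharp$ through that left adjoint. Then $\sod{\cG',\cH'}$ is connective by Lemma~\ref{complete}, with a silting object coming from $\sod{\Gamma,\Theta,\cH'}$.

Finally, glue a new copy of $\cA$ in front of $\sod{\Gamma,\Theta,\cH'}$. Use the bimodule which is $\hom_\Theta(a,\theta)$ on $\Theta$ and zero on $\Gamma$ and $\cH'$. The new copy of $\cA$ and $\cB\subset\Theta$ generate a copy of the connective category $\cT$, and the quotient by it is $\sod{\cG',\cH'}$. By Lemma~\ref{complete}, the whole category is connective. Take $\cH=\sod{\Theta,\cH'}$.
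\end{proof}

\begin{prop}\label{swindle}
Let $\cA$ be a finite $Y$-category of some level. If $\cA$ is the first component of a finite connective $Z$-category, then $\cA$ is stably connective.
\end{prop}

\begin{proof}
For each stratum $D$, fix a connective category $\sod{\Perf D,\cH_D}$ as in Lemma~\ref{aux}. If $A$ is elementary of level $k\ge1$ with $H^0A=\sO_D$, glue $\cH_D$ to $\Perf A$ through $A\to\sO_D$. Use a fixed vector bundle generating $\Perf Y$ to get generators of the two glued categories. Their endomorphism algebras differ only in degrees $\le\dim Y-k$.

By Lemma~\ref{perturb} there is a $k_0$, independent of $A$, such that $\Perf A$ is stably connective for $k\ge k_0$. By Lemma~\ref{closure}(1), so is every category of level $k\ge k_0$.

For smaller $k$, use descending induction. Take the connective category $\sod{\Gamma\oplus\cA,\cH}$ of Lemma~\ref{exchange}. By Lemma~\ref{perturb} we may replace $\Gamma$ by a finite truncation $\Gamma'$, of level $k+1$. Truncating also the bimodule between $\Gamma'$ and $\sod{\cA,\cH}$ shows that $\Gamma'$ satisfies the hypothesis of the proposition. So $\Gamma'$ is stably connective. By Lemma~\ref{closure}(1), so is $\sod{\Gamma',\cH}$. Now apply Lemma~\ref{closure}(2) to $\sod{\cA,\sod{\Gamma',\cH}}$.
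\end{proof}

\section{Desingularization of Schubert varieties}

\subsection{From the boundary to the whole variety}

\begin{prop}\label{whole}
$\Perf Y$ is stably connective.
\end{prop}

\begin{proof}
Fix $\cT$, $T$ and $q$ as in Lemma~\ref{flat}, and put $P=qT$. Call a complex $M$ on $Y$ \emph{positive} if $R\pi_*(\sEnd(P)\otimes M)$ is connective.

\emph{Step 1.} An extremal matrix coefficient gives a semi-invariant function $\varphi$ on $X$ with zero set $Z$. Let $U_N\subset S$ be the span of the $H$-translates of a lift of $\varphi^N$. Let $K_N$ be the Koszul algebra of $U_N\otimes S\to S$, and put $A_N=\sO_Y\otimes_SK_N$. Then $H^0A_N=\sO_Y/\varphi^N$, so $A_N$ is elementary. Tensor the category of Proposition~\ref{section} with $K_N$. Proposition~\ref{swindle} then shows that $\Perf A_N$ is stably connective.

\emph{Step 2. If $C\to A_N$ is a homomorphism of almost finite $\sO_Y$-algebras with positive fiber $M$, then $\Perf C$ is stably connective.}

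Let $q_N\colon\cT_N\to\Perf A_N$ be the base change of $q$ to $K_N$. Form $\cG=\sod{\Perf C,\cT_N}$ with $\hom(c,t)=\hom(c\otimes_CA_N,q_Nt)$. Define
\[
u\colon\cT\to\cG,\qquad u(t)=\fib(qt\otimes C\to t\otimes K_N).
\]
The complex $\en(uT)$ is an extension of $\en(T)\otimes K_N$ by $R\pi_*(\sEnd(P)\otimes M)$. So $uT$ is presilting.

The subcategory generated by $uT$ contains $\ker q_N$. Modulo this kernel, it is generated by the objects $\fib(c\to c\otimes_CA_N)$ of $\sod{\Perf C,\Perf A_N}$. Hence the quotient of $\cG$ by it is $\Perf A_N$. By Step 1 and Lemma~\ref{closure}(1), $\cG$ is stably connective. By Lemma~\ref{closure}(2), so is $\Perf C$.

\emph{Step 3.} There is an ample divisor on $Y$ supported on $\pi^{-1}(Z)$. Subtracting a multiple of the divisor of $\varphi$, we get an ample invertible ideal $J\subset\sO_Y$ cutting out a divisor with that support. Replace $J$ by a power, so that $J^a$ is positive for all $a\ge1$.

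For each $a$, choose $N(a)$ with $\varphi^{N(a)}\in J^a$, and put
\[
C_a=\sO_Y\times_{\sO_Y/J^a}A_{N(a)}.
\]
The fiber of $C_a\to A_{N(a)}$ is $J^a$, so $\Perf C_a$ is stably connective. Lemma~\ref{LT} gives an inclusion
\begin{equation}\label{last}
\Perf C_a\subset\sod{\Perf Y,\Perf A_{N(a)}}
\end{equation}
with quotient $\Perf\Omega$, where $H^0\Omega=\sO_Y/J^a$. We claim that $\Perf\Omega$ is stably connective for $a\gg0$.

We have
\[
\cone(\sO_Y\to\Omega)=(\sO_Y\otimes_{C_a}\sO_Y)\otimes J^a[1].
\]
The augmentation ideal of $C_a\to\sO_Y$ is an iterated extension of $J^a$ and of trivial bundles in negative degrees. By the bar construction, the displayed complex is therefore filtered by sums of objects $J^b[j]$ with $b\ge a$ and $j\ge1$. Since $C_1$ is finite and locally connective, Serre vanishing shows that $C_1\otimes\cone(\sO_Y\to\Omega)$ is positive for $a\gg0$.

Let $\Omega'$ be either $\Omega$ or $\tau_{\ge-m}\Omega$ with $m>\dim Y$. The same positivity holds for $\Omega'$. For $a\gg0$, (F4) gives a homomorphism $\Omega'\to\sO_Y/J^a\to A_{N(1)}$. As $A_{N(1)}$ is commutative, we obtain a homomorphism
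\[
C_1\otimes\Omega'\to A_{N(1)}.
\]
Its fiber is an extension of $C_1\otimes\cone(\sO_Y\to\Omega')$ by $J$, so it is positive. By Step 2, $\Perf(C_1\otimes\Omega')$ is the first component of a connective $Z$-category.

The algebra $C_1$ is augmented and perfect over $\sO_Y$. So the functor $\Perf\Omega'\to\Perf(C_1\otimes\Omega')$ has a left inverse and a left adjoint. By Lemma~\ref{retract}, $\Perf\Omega'$ is also the first component of a connective $Z$-category, which can be taken finite when $\Omega'$ is a truncation. By Proposition~\ref{swindle}, these truncations are stably connective.

It remains to pass to $\Omega$ itself. Choose a connective $Z$-category $\sod{\Perf\Omega,\cB}$. For a truncation $\Omega'$ in a low enough degree, $\sod{\Perf\Omega',\cB}$ is connective too. Choose a connective category $\sod{\Perf\Omega',\cH}$ with $\cH$ a regular $Z$-category. Form the category with components $\Perf\Omega$, $\Perf\Omega'$, $\cB$, $\cH$ and only these three gluing bimodules. It is a gluing of $\sod{\Perf\Omega',\cH}$ and $\sod{\Perf\Omega,\cB}$, so it is connective. Its last three components form a stably connective $Z$-category. Lemma~\ref{closure}(2) proves the claim.

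\emph{Step 4.} By Lemma~\ref{closure}(1), the right side of \eqref{last} is stably connective. By Step 1 and Lemma~\ref{closure}(2), so is $\Perf Y$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show by induction that every orbit closure $X$ is resolved. This is clear for the closed orbit, which is smooth. In general, Proposition~\ref{whole} gives a regular connective category $\sod{\Perf Y,\cH}$ with $\cH$ supported on $\partial X$. Outside $\partial X$ it is the perfect category of the open orbit, where a silting object is a shifted vector bundle. Proposition~\ref{discrete}(2), with $P_0=0$, gives $\Lambda_X$.

Now let $A$ be the $S$-algebra corresponding to $\mathscr A$. By Proposition~\ref{envelope} it has an envelope with the same support. Let $P_0\oplus P$ be a silting object of the envelope with $\en(P_0)=A$.

If $\hom(P,P_0)$ is not discrete, choose a map $P\to V\otimes P_0$ inducing a surjection onto $H^0\hom(P,P_0)$, and replace $P$ by its cone. By \eqref{quot}, $P_0\oplus P$ remains silting, and the lowest degree of $\hom(P,P_0)$ rises. So we may assume that this complex is discrete.

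Proposition~\ref{discrete}(2) now gives a discrete regular algebra $\Lambda$ with corner $A$ and the same support. If $A=\sO_X$, the envelope equals $\Perf A$ outside $\partial X$. We then apply Proposition~\ref{discrete} with $Z=\partial X$, which gives the last assertion of the theorem.

It remains to bound the global dimension, since regularity concerns only equivariant modules. For each orbit $O$, let $M_O$ be the image of $\Lambda$ in the semisimple quotient of its fiber at the generic point of $O$. This module is equivariant, so it has finite projective dimension. Along $O$ it is a vector bundle, whose fiber at $x$ is the semisimple quotient of the fiber of $\Lambda$. A Koszul complex on $O$ shows that every simple module at $x$ has projective dimension at most $\mathrm{pd}\,M_O+\dim O$. There are finitely many orbits, so $\Lambda$ has finite global dimension. This property descends along $G\to G/B$, which is locally trivial in the Zariski topology.
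\end{proof}

\begin{proof}[Proof of Corollary~\ref{affine}]
The standard affine chart of $G/B$ around a torus fixed point is the product of a unipotent subgroup of $B$ and an opposite Schubert cell. By equivariance, the algebra of Theorem~\ref{main} on this chart is pulled back from the opposite cell. Its restriction to that cell is the required algebra $\Lambda$.

Put $M=e\Lambda$. Given a finitely generated $R$-module $N$, take a finite projective resolution of the underived tensor product $\Lambda e\otimes_RN$ and multiply it by $e$. This resolves $N$ by summands of sums of copies of $M$, with length at most the global dimension of $\Lambda$.
\end{proof}

\end{document}
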